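\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\PM}{\mathsf{pm}}
\newcommand{\CR}{\mathsf{cr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}

\title{Point Sets Have at Most $6.59^n$\\ Non-Crossing Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asinowski and Rote constructed sets of $n$ points in the plane with about $3.093^n$ non-crossing straight-line perfect matchings. The best published upper bound, $O(10.05^n)$, was proved by Sharir and Welzl in 2006. We lower it to $6.59^n$. The proof branches on the edges of the complete geometric graph and measures its progress with the inequalities behind the recent crossing lemma with constant $2/27$. A first version of the argument bounds the generating function of all plane graphs on a point set. It shows that $n$ independent random points from an arbitrary distribution have $O^*((3\sqrt\pi)^n)=O(5.32^n)$ non-crossing perfect matchings in expectation, and that every set of $n$ points has fewer than $62.5^n$ plane forests. The worst-case bound for matchings needs a continuous family of potentials that accounts for crossings and for shared endpoints simultaneously.
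\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Let $P$ be a set of $n$ points in the plane, no three of them collinear. A \emph{plane graph} on $P$ is a set of pairwise non-crossing segments with endpoints in $P$. It is a \emph{matching} if no two of the segments share an endpoint, and a \emph{perfect matching} if, in addition, all points of $P$ are used. Thus, matchings are always non-crossing in this paper.

How many perfect matchings can $P$ have? The minimum is a Catalan number, of order $\Theta^*(2^n)$, as shown by Garc\'ia, Noy, and Tejel~\cite{gnt}. For the maximum, not even the exponential growth rate is known. The double chain has $\Theta^*(3^n)$ perfect matchings~\cite{gnt}. Asinowski and Rote~\cite{ar} showed that it is not optimal: their double $8$-chains have growth rate approximately $3.093$. The published upper bounds are far above this value.

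\begin{theorem}[Sharir and Welzl \cite{sw}]\label{thm:sw}
A set of $n$ points has $O(10.05^n)$ perfect matchings and $O(10.43^n)$ matchings. For $n$ independent and identically distributed random points, the expected number of perfect matchings is $O(9.24^n)$.
\end{theorem}

Their proof compares the number of ways to delete an edge from a matching with the number of ways to insert one, using vertical decompositions. Most other kinds of plane graphs have been bounded by way of triangulations. The latest results of this type are $O(145.948^n)$ for forests, by Gabrielsson, Sheffer, and Sober\'on~\cite{gss}, and $O(88.77^n)$ for spanning trees, by Ma, Sheffer, Ta\c{s}k{\i}n, and Wu~\cite{mstw}.

There is an older approach. Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{acns} introduced the crossing lemma in order to prove that a point set has at most $10^{13n}$ plane graphs. The idea is that a graph with many edges has an edge with many crossings, and a plane subgraph that uses this edge cannot use the edges that cross it. The same branching underlies the method of Kleitman and Winston for counting independent sets~\cite{kw,sam}. The crossing lemma has recently become much stronger: following the algebraic proof of the Harary--Hill conjecture~\cite{hh}, its asymptotic constant was raised from about $1/27.3$ to $2/27$~\cite{cl}.

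In this paper we return to the older approach and show that, with a sufficiently precise analysis, it improves all the bounds quoted above for matchings, trees, and forests.

\paragraph{Our results.}
The main result is proved in Section~\ref{sec:pm}.

\begin{theorem}\label{thm:main}
Every set of $n$ points in general position has at most $6.59^n$ perfect matchings, and at most $7.59^n$ matchings.
\end{theorem}

Before that, in Section~\ref{sec:sparse}, we use a simpler form of the method to prove two bounds whose constants come out in closed form.

\begin{theorem}\label{thm:sparse}
For every set $P$ of $n\ge1$ points in general position and every $\lambda>0$,
\[
\sum_{H}\lambda^{|H|}\le \exp\Bigl(\bigl(3\sqrt{\pi\lambda}+\tfrac32\lambda\bigr)n\Bigr),
\]
where $H$ ranges over the plane graphs on $P$ and $|H|$ is the number of edges of $H$. In particular, $P$ has fewer than $62.5^n$ plane graphs with at most $n$ edges, and hence fewer than $62.5^n$ plane forests and plane spanning trees.
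\end{theorem}

\begin{theorem}\label{thm:random}
Let $n\ge2$ points be drawn independently from a distribution in the plane that gives probability zero to every line. The expected number of their perfect matchings is at most $\ee\sqrt n\,(3\sqrt\pi)^n$, where $3\sqrt\pi\approx5.3174$.
\end{theorem}

In both sections we maintain a graph of segments that are still allowed, and we branch on one of its edges. The usual analysis applies the crossing lemma afresh at each step, to the \emph{average} number of crossings per edge. This is wasteful. The number of crossings is cubic in the number of edges, so its derivative exceeds that average by a factor $3/2$, and over a whole run of the branching it is the derivative that counts. In Section~\ref{sec:sparse} we capture this factor by a potential that is a maximum over all orderings of the edges.

In a perfect matching, a chosen edge also excludes the other edges at its endpoints, and the number of available vertices shrinks. For random points, this effect can be recovered by passing to a much larger sample. For a fixed point set we have to follow it through the branching. In Section~\ref{sec:pm} we do so with a one-parameter family of potentials, obtained by integrating the slack in the crossing inequalities. When the remaining graph has become sparse, we finish with the Kahn--Lov\'asz theorem. Tailoring a potential to a branching rule is familiar from the ``measure and conquer'' analysis of exponential algorithms~\cite{fgk}.

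The crossing inequalities are not a contribution of this paper. Since they are very recent and everything depends on them, Section~\ref{sec:proof} contains a proof of the form that we use.

\paragraph{Notation.}
A \emph{geometric graph} $G$ is a simple graph whose vertices are points in general position and whose edges are segments, which may cross. When $G$ is clear from the context, $n$ and $m$ are its numbers of vertices and edges. We write $\CR(G)$ for the number of unordered pairs of crossing edges of $G$, and $\PM(G)$ for the number of (non-crossing) perfect matchings of its vertex set that use only edges of $G$. Two crossing edges have four distinct endpoints. We write $x_+=\max\{x,0\}$. Logarithms are natural, and starred asymptotic symbols suppress polynomial factors.

\section{Crossings and degrees}\label{sec:tools}

This section collects the two known results on which we build.

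\subsection{The crossing inequalities}

Let $N_j=j(j+1)/2$ for $j\ge0$. The following inequalities underlie the crossing lemma with constant $2/27$~\cite{cl}. The case $j=1$ is the familiar consequence of Euler's formula.

\begin{theorem}\label{thm:cross}
For every geometric graph $G$ and every integer $j\ge0$,
\[
\CR(G)\ge N_j\bigl(m-(j+2)n\bigr).
\]
\end{theorem}

A proof is given in Section~\ref{sec:proof}. In Section~\ref{sec:pm} we need a version with a real parameter.

\begin{corollary}\label{cor:tangent}
For every geometric graph $G$ and every real $d\ge3$,
\[
\CR(G)\ge\bigl(\tfrac29d^2-\tfrac23d+\tfrac13\bigr)m-\bigl(\tfrac4{27}d^3-\tfrac13d^2\bigr)n .
\]
\end{corollary}

\begin{proof}
Assume $n>0$, and put $\delta=m/n$ and $S(x)=\frac2{27}x(x-\frac32)(x-3)$. The function $S$ is convex for $x\ge\frac32$. It agrees with the linear function $N_j(x-j-2)$ at $x=\frac32(j+1)$ and at $x=\frac32(j+2)$, so it lies below that function in between. Hence Theorem~\ref{thm:cross} gives $\CR(G)\ge nS(\delta)$ whenever $\delta\ge\frac32$.

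The claimed bound is $n\bigl(S(d)+S'(d)(\delta-d)\bigr)$. For $\delta\ge\frac32$ it is at most $nS(\delta)$, by convexity. For $\delta<\frac32$ it is negative, because it increases with $\delta$ and is at most $nS(\frac32)=0$ at $\delta=\frac32$.
\end{proof}

\subsection{Perfect matchings with given degrees}

The Kahn--Lov\'asz theorem, an extension of Br\'egman's theorem on permanents, bounds the number of perfect matchings of an abstract graph; see Alon and Friedland~\cite{af} for a proof. The bound applies in particular to the non-crossing ones.

\begin{theorem}[Kahn and Lov\'asz]\label{thm:kl}
If $G$ has no isolated vertex, then
\[
\PM(G)\le\prod_{v}\bigl((\deg v)!\bigr)^{1/(2\deg v)} .
\]
\end{theorem}

\section{Plane graphs with few edges}\label{sec:sparse}

Fix $\lambda>0$. For a geometric graph $G$, let $Z(G)=\sum_H\lambda^{|H|}$, where $H$ ranges over the non-crossing sets of edges of $G$.

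\subsection{Branching on a most-crossed edge}

For real $D\ge0$, let $\varphi(D)\in(0,\lambda]$ be the solution of
\[
\varphi=\lambda\,\ee^{-D\varphi}.
\]
The inverse function $D=\varphi^{-1}\log(\lambda/\varphi)$ is decreasing and convex on $(0,\lambda]$. Therefore $\varphi(D)$ is decreasing and convex as well, and it tends to $0$. The same holds for $h(D)=\varphi(D+\frac12)$.

\begin{definition}
Given an ordering $e_1,\dots,e_m$ of the edges of $G$, let $D_i$ be the number of edges among $e_1,\dots,e_{i-1}$ that cross $e_i$. The \emph{value} of the ordering is $\sum_i h(D_i)$. We denote the largest value of an ordering by $\Psi(G)$.
\end{definition}

\begin{proposition}\label{prop:order}
For every geometric graph $G$ we have $Z(G)\le\ee^{\Psi(G)}$.
\end{proposition}

\begin{proof}
We use induction on $m$; for $m=0$ both sides are $1$. Let $e$ be an edge with the largest number $D$ of crossings, and write $h=h(D)$. Let $G'$ be obtained from $G$ by deleting $e$ and the $D$ edges that cross it. Then
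\[
Z(G)=Z(G-e)+\lambda Z(G').
\]
Take a best ordering of $G-e$ or of $G'$, and append the missing edges of $G$. Each appended edge is crossed by at most $D$ edges, so it contributes at least $h$. Hence $\Psi(G)\ge\Psi(G-e)+h$ and $\Psi(G)\ge\Psi(G')+(D+1)h$. By the definition of $h$ we have $\lambda\ee^{-Dh}=h\ee^{h/2}$. We also have
\begin{equation}\label{eq:sinh}
1+x\ee^{x/2}\le \ee^x\qquad\text{for }x\ge0,
\end{equation}
since $x\le2\sinh(x/2)$. The induction hypothesis now gives
\[
Z(G)\,\ee^{-\Psi(G)}\le \ee^{-h}+\lambda\ee^{-(D+1)h}=\ee^{-h}\bigl(1+h\ee^{h/2}\bigr)\le1. \qedhere
\]
\end{proof}

\subsection{The value of an ordering}

\begin{proposition}\label{prop:value}
For every geometric graph $G$ we have $\Psi(G)\le\bigl(3\sqrt{\pi\lambda}+\frac32\lambda\bigr)n$.
\end{proposition}

\begin{proof}
Fix an ordering. For $j\ge1$, let $G_j$ be the spanning subgraph formed by the edges $e_i$ with $D_i<N_j$, and let $m_j$ be their number. Every crossing of $G_j$ is counted in $D_i$ for the later edge $e_i$ of the crossing pair. By Theorem~\ref{thm:cross},
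\begin{equation}\label{eq:hinge}
\sum_{i=1}^m(N_j-D_i)_+\le N_jm_j-\CR(G_j)\le(j+2)N_j\,n
=\tfrac32n\Bigl(N_j+\sum_{k\ge0}(N_j-N_k)_+\Bigr).
\end{equation}
The last equality follows from $\sum_{k<j}N_k=(j-1)N_j/3$.

Let $\bar h$ be the piecewise linear function that interpolates $h$ at $N_0,N_1,N_2,\dots$. It is convex, it decreases to $0$, and $h\le\bar h$. Thus $\bar h(D)=\sum_{j\ge1}\kappa_j(N_j-D)_+$, where $\kappa_j\ge0$ is the jump of the slope at $N_j$. Multiplying \eqref{eq:hinge} by $\kappa_j$ and summing over $j$, we obtain
\begin{equation}\label{eq:value}
\sum_{i=1}^m h(D_i)\le\tfrac32n\Bigl(h(0)+\sum_{k\ge0}h(N_k)\Bigr).
\end{equation}

We have $h(0)\le\lambda$. The mean of $x^2/2$ over $[k,k+1]$ is $N_k+\frac16$, so Jensen's inequality gives
\[
h(N_k)\le\varphi(N_k+\tfrac16)\le\int_k^{k+1}\varphi(x^2/2)\,dx .
\]
The curve $y=\varphi(x^2/2)$, $x\ge0$, has the parametrization $y=\lambda\ee^{-w}$, $x=\sqrt{2w\ee^w/\lambda}$ with $w\ge0$. Computing the area under it by horizontal slices, we get
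\[
\sum_{k\ge0}h(N_k)\le\int_0^\infty\varphi(x^2/2)\,dx=\sqrt{2\lambda}\int_0^\infty\sqrt w\,\ee^{-w/2}\,dw=2\sqrt{\pi\lambda}.
\]
Together with \eqref{eq:value}, this proves the claim.
\end{proof}

Applied to the complete geometric graph on $P$, the two propositions give the inequality of Theorem~\ref{thm:sparse}. With $\lambda=1/10$ it shows that the number of plane graphs with at most $n$ edges is at most
\[
\Bigl(10\exp\bigl(3\sqrt{\pi/10}+0.15\bigr)\Bigr)^n<62.5^n .
\]
This proves Theorem~\ref{thm:sparse}.

\subsection{Random point sets}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We may assume that $n$ is even. Let $E_n$ be the expectation in question. Draw $M\ge n$ points from the distribution; almost surely they are in general position. The expected number of their matchings with $n/2$ edges is $\binom Mn E_n$. We apply Theorem~\ref{thm:sparse} with $\sqrt\lambda=n/(3\sqrt\pi M)$ and find
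\[
\binom Mn E_n\le\lambda^{-n/2}\exp\bigl(3\sqrt{\pi\lambda}\,M+\tfrac32\lambda M\bigr)
=\Bigl(\frac{3\sqrt\pi\,\ee M}{n}\Bigr)^{n}\exp\Bigl(\frac{n^2}{6\pi M}\Bigr).
\]
Letting $M\to\infty$ gives $E_n\le n!\,(\ee/n)^n(3\sqrt\pi)^n$. Finally, $n!\le\ee\sqrt n\,(n/\ee)^n$.
\end{proof}

\section{Perfect matchings}\label{sec:pm}

For an edge $e$ of a geometric graph $G$, let $G_e$ be the graph obtained by deleting both endpoints of $e$, with their incident edges, and all edges that cross $e$. Then
\begin{equation}\label{eq:branch}
\PM(G)=\PM(G-e)+\PM(G_e).
\end{equation}
We will show that $\PM(G)\le\ee^{1.885n}$. The numerical constants in the definitions below were chosen to make the final bound small. We do not claim that they are optimal.

\subsection{Loads and one step of the recursion}

We measure both kinds of conflicts between edges by a single quantity.

\begin{definition}
The \emph{load} of a geometric graph $G$ is
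\[
L(G)=\CR(G)+\tfrac7{12}\sum_v(\deg v)^2 .
\]
The \emph{load} of an edge $e=uv$ is
\[
\ell(e)=L(G)-L(G-e)=D(e)+\tfrac76B(e),
\]
where $D(e)$ is the number of edges that cross $e$, and $B(e)=\deg u+\deg v-1$ is the number of edges incident to $u$ or $v$, including $e$.
\end{definition}

In other words, each crossing pair contributes $1$ to $L(G)$, and each edge and each pair of edges with a common endpoint contributes $\frac76$. The load of an edge cannot increase when we pass to a subgraph.

\begin{lemma}\label{lem:slack}
For every geometric graph $G$ and every real $\tau\ge12$, the \emph{slack}
\[
\sigma_\tau(G)=L(G)-\bigl(\tfrac29\tau^2-\tfrac{53}3\bigr)m+\bigl(\tfrac4{27}\tau^3-2\tau^2+54\bigr)n
\]
is non-negative.
\end{lemma}

\begin{proof}
Let $d=\tau-9\ge3$. Expanding $\sum_v(\deg v-2d)^2\ge0$ gives $\sum_v(\deg v)^2\ge8dm-4d^2n$. We add $\frac7{12}$ times this inequality to Corollary~\ref{cor:tangent} and obtain
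\[
L(G)\ge\bigl(\tfrac29d^2+4d+\tfrac13\bigr)m-\bigl(\tfrac4{27}d^3+2d^2\bigr)n .
\]
Substituting $d=\tau-9$ gives the claim.
\end{proof}

We always branch on an edge of maximum load. The next lemma describes the effect on a potential that is linear in $n$, $m$, and $L$.

\begin{lemma}\label{lem:step}
Let $a$, $b$, and $c>0$ be real numbers, and define $\Phi(G)=an+bm-cL(G)$. Let $e$ be an edge of maximum load in $G$, and put $N=\ell(e)$ and $g=b/c-N$. Then
\begin{align}
\Phi(G)-\Phi(G-e)&=cg,\label{eq:no}\\
\Phi(G)-\Phi(G_e)&\ge2a+c\Bigl((g+1)N-\frac{(g+7)^2}{42}-\frac7{24}\Bigr).\label{eq:yes}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:no} is immediate. For \eqref{eq:yes}, let $e=uv$, $D=D(e)$, and $B=B(e)$. The set $R$ of edges of $G$ that are missing from $G_e$ has $D+B$ elements. The sum $\sum_{f\in R}\ell(f)$ counts everything that is lost from the load, but it counts the pairs inside $R$ twice. Inside $R$ there are at least $D$ crossing pairs, and the number of pairs with a common endpoint is at least
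\[
\binom{\deg u}2+\binom{\deg v}2\ge\frac{(B+1)^2}4-\frac{B+1}2=\frac{B^2-1}4 .
\]
Since every edge has load at most $N$, it follows that
\[
L(G)-L(G_e)\le(D+B)N-D-\tfrac7{24}(B^2-1).
\]
Using $D=N-\frac76B$, we get
\begin{align*}
\Phi(G)-\Phi(G_e)&\ge2a+c\bigl(g(D+B)+D+\tfrac7{24}(B^2-1)\bigr)\\
&=2a+c\bigl((g+1)N-\tfrac16(g+7)B+\tfrac7{24}B^2-\tfrac7{24}\bigr).
\end{align*}
The minimum of $\frac7{24}B^2-\frac16(g+7)B$ over all real $B$ is $-(g+7)^2/42$.
\end{proof}

\subsection{A family of potentials}

A potential as in Lemma~\ref{lem:step} works well only for a narrow range of maximum loads. We therefore let its coefficients vary with a real parameter $s\ge12$. Put
\[
c(s)=16\,s^{-3.7},\qquad \tau(s)=s+\frac{48}s,
\]
and define
\begin{equation}\label{eq:Phi}
\Phi_s(G)=1.885\,n-\int_s^\infty\sigma_{\tau(x)}(G)\,|c'(x)|\,dx .
\end{equation}
By Lemma~\ref{lem:slack}, the integrand is non-negative. Hence
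\begin{equation}\label{eq:monotone}
\Phi_{s}(G)\le\Phi_{s'}(G)\le1.885\,n\qquad\text{for }12\le s\le s' .
\end{equation}
To evaluate \eqref{eq:Phi}, we expand the two coefficients of the slack at $\tau=\tau(x)$:
\begin{align*}
\tfrac29\tau^2-\tfrac{53}3&=\tfrac29x^2+\tfrac{11}3+512x^{-2},\\
\tfrac4{27}\tau^3-2\tau^2+54&=\tfrac4{27}x^3-2x^2+\tfrac{64}3x-138+1024x^{-1}-4608x^{-2}+16384x^{-3}.
\end{align*}
For $k\le3$ we have $\int_s^\infty x^k|c'(x)|\,dx=\frac{37}{37-10k}\,c(s)s^k$. So the integral converges, and
\[
\Phi_s(G)=a(s)\,n+b(s)\,m-c(s)\,L(G),\qquad a(s)=1.885-\alpha(s),
\]
where
\begin{align*}
\frac{b(s)}{c(s)}&=\frac{74}{153}s^2+\frac{11}3+\frac{18944}{57s^2},\\
\frac{\alpha(s)}{c(s)}&=\frac{148}{189}s^3-\frac{74}{17}s^2+\frac{2368}{81}s-138+\frac{37888}{47s}-\frac{56832}{19s^2}+\frac{606208}{67s^3}.
\end{align*}
The potential $\Phi_s$ will be used for graphs whose edges have load at most $N(s)$, where
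\[
N(s)=\frac{b(s)}{c(s)}-g(s),\qquad g(s)=\frac4{15}s^2+7 .
\]
The function $N$ is continuous, and it tends to infinity because $\frac{74}{153}>\frac4{15}$.

We need the following inequality between these explicit functions. It is verified in Section~\ref{sec:numerics}.

\begin{lemma}\label{lem:numerics}
For all $s\ge12$, with $\alpha$, $c$, $g$, and $N$ evaluated at $s$,
\[
f(s):=2\alpha-\log(cg)+c\Bigl(\frac g2-(g+1)N+\frac{(g+7)^2}{42}+\frac7{24}\Bigr)\le3.77 .
\]
\end{lemma}

\subsection{Analysis of the recursion}

The recursion stops when the parameter reaches $s=12$.

\begin{lemma}\label{lem:base}
If every edge of $G$ has load at most $N(12)$, then $\PM(G)\le\exp\Phi_{12}(G)$.
\end{lemma}

\begin{proof}
At $s=12$ we have
\[
c\approx0.00162611,\qquad b/c\approx75.6217,\qquad N\approx30.2217,\qquad \alpha\approx1.61111 .
\]
Summing the loads of all edges gives $2L(G)-\frac76m=\sum_e\ell(e)\le Nm$. Therefore
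\[
\Phi_{12}(G)\ge an+\Bigl(b-\frac c2\bigl(N+\tfrac76\bigr)\Bigr)m\ge0.2738\,n+0.0974\,m=\sum_v(0.2738+0.0487\deg v).
\]
If $G$ has an isolated vertex, then $\PM(G)=0$. Otherwise, by Theorem~\ref{thm:kl}, it suffices to show that
\[
\frac{\log k!}{2k}-0.0487\,k\le0.2738\qquad\text{for all integers }k\ge1 .
\]
For $k\le16$ this is checked directly: the left-hand side is largest for $k=8$, where it is less than $0.2732$. For $k\ge17$ we use $(k!)^{1/k}\le(k+1)/2$. The resulting bound $\frac12\log\frac{k+1}2-0.0487k$ is less than $0.271$ at $k=17$, and it decreases from there on.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $s\ge12$. If every edge of $G$ has load at most $N(s)$, then $\PM(G)\le\exp\Phi_s(G)$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $s$ simultaneously. By \eqref{eq:monotone}, we may replace $s$ by the smallest number in $[12,s]$ for which the hypothesis still holds; it exists because $N$ is continuous. If now $s=12$, we apply Lemma~\ref{lem:base}. This covers in particular the case $m=0$.

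If $s>12$, then by minimality and continuity, the maximum load of an edge is exactly $N(s)$. Let $e$ be an edge with this load, and put $\omega=c(s)g(s)>0$. By \eqref{eq:no},
\[
\Phi_s(G)-\Phi_s(G-e)=\omega .
\]
Since $2a=3.77-2\alpha$, inequality \eqref{eq:yes} and Lemma~\ref{lem:numerics} give
\[
\Phi_s(G)-\Phi_s(G_e)\ge3.77-f(s)-\log\omega+\frac\omega2\ge-\log\omega+\frac\omega2 .
\]
The graphs $G-e$ and $G_e$ have fewer edges than $G$, and their edges have load at most $N(s)$. By \eqref{eq:branch}, the induction hypothesis, and \eqref{eq:sinh},
\[
\PM(G)\le\bigl(\ee^{-\omega}+\omega\,\ee^{-\omega/2}\bigr)\exp\Phi_s(G)\le\exp\Phi_s(G). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the complete geometric graph on the given points. For large $s$, all its edges have load at most $N(s)$. Proposition~\ref{prop:induction} and \eqref{eq:monotone} give
\[
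\PM(G)\le\ee^{1.885n}\le6.59^n .
\]
An arbitrary matching is a perfect matching of the set of its endpoints. Hence the number of all matchings is at most $\sum_k\binom nk6.59^k=7.59^n$.
\end{proof}

\subsection{Proof of the numerical inequality}\label{sec:numerics}

\begin{proof}[Proof of Lemma~\ref{lem:numerics}]
Substituting the definitions and writing $z=10/s$, we obtain
\begin{equation}\label{eq:f}
f(s)=1.7\log s-\log\frac{64}{15}-\log\Bigl(1+\frac{105}{4s^2}\Bigr)+s^{0.3}\sum_{k=0}^7p_kz^k ,
\end{equation}
with rational coefficients $p_k$ whose values, to five decimals, are
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$p_0$&$p_1$&$p_2$&$p_3$&$p_4$&$p_5$&$p_6$&$p_7$\\
\hline
$-0.89875$&$2.50582$&$-1.47869$&$0.93551$&$-0.52720$&$0.25796$&$-0.13826$&$0.02895$\\
\hline
\end{tabular}
\end{center}
Let $\dot f$ and $\ddot f$ denote the derivatives with respect to $\log s$. Each differentiation multiplies the term $s^{0.3}p_kz^k$ by $0.3-k$. We have $z\le\frac56$. Grouping the terms $k=3,4$ and the terms $k=5,6$, we see that the terms with $k\ge3$ make a negative contribution to $\dot f$ and a positive contribution to $\ddot f$. We drop them and get
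\begin{align}
\dot f&\le1.7+53s^{-2}+252s^{-1.7}-\bigl(0.269s^{0.3}+17.5s^{-0.7}\bigr),\label{eq:first}\\
-\ddot f&\le0.081s^{0.3}+s^{-0.7}\bigl(428/s-12.2\bigr)_++105s^{-2}.\label{eq:second}
\end{align}

For $s\ge250$, the first three terms in \eqref{eq:first} sum to less than $1.73$. The expression in parentheses is increasing in this range, and it exceeds $1.77$ at $s=250$. Thus $f$ decreases for $s\ge250$, and it remains to consider $12\le s\le250$.

There, the first term in \eqref{eq:second} is at most $0.43$, and the other two terms are non-increasing. Consequently $-\ddot f\le M$, where
\[
M=5.3\ \text{ on }[12,22],\qquad M=1.5\ \text{ on }[22,36],\qquad M=0.52\ \text{ on }[36,250].
\]
On an interval $[s_1,s_2]$ on which $-\ddot f\le M$, linear interpolation in $\log s$ gives
\[
f\le\max\{f(s_1),f(s_2)\}+\varepsilon,\qquad\text{where }\varepsilon=\frac M8\log^2\frac{s_2}{s_1} .
\]
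Table~\ref{tab:f} covers $[12,250]$ by twelve intervals. In each row, this bound is at most $3.77$.
\end{proof}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.1}
\begin{center}
\begin{tabular}{|r|r||c|c|c||c|}
\hline
$s_1$&$s_2$&$f(s_1)$&$f(s_2)$&$\varepsilon$&bound on $f$\\
\hline\hline
12&14&3.692&3.733&0.016&3.749\\
14&16&3.733&3.752&0.012&3.764\\
16&18&3.752&3.760&0.010&3.770\\
18&20&3.760&3.762&0.008&3.770\\
20&22&3.762&3.762&0.007&3.769\\
22&26&3.762&3.757&0.006&3.768\\
26&30&3.757&3.752&0.004&3.761\\
30&36&3.752&3.744&0.007&3.759\\
36&60&3.744&3.733&0.017&3.761\\
60&100&3.733&3.740&0.017&3.757\\
100&160&3.740&3.749&0.015&3.764\\
160&250&3.749&3.739&0.013&3.762\\
\hline
\end{tabular}
\end{center}
\caption{Values of the function \eqref{eq:f} and interpolation errors. All entries are rounded up.}
\label{tab:f}
\end{table}

\section{Proof of the crossing inequalities}\label{sec:proof}

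We now prove Theorem~\ref{thm:cross}. The plan is that of the proof of the Harary--Hill conjecture~\cite{hh}, which was extended to arbitrary graphs in~\cite{cl}. One evaluates a space of polynomials at the crossing pairs, proves by repeated division that the evaluation map is injective, and shows that its image is isotropic. In the version below, we isolate a vertex by perturbing its label, and we then use the definiteness of a quadratic form.

\subsection{Flows and signed crossings}

An \emph{arc} is an edge with a direction. A \emph{flow} is a function $\beta$ on the arcs of $G$ such that $\beta(vu)=-\beta(uv)$ and $\sum_u\beta(vu)=0$ for every vertex $v$. Sums over $u$ are always taken over the neighbors of the vertex in question.

Fix a direction for each edge. For crossing edges $e$ and $f$, let $I(e,f)=\pm1$ be the sign of the determinant of their direction vectors. At each vertex $w$, list the neighbors in counterclockwise order, starting anywhere. Let $\epsilon_w(u,u')$ be $1$ if $u$ precedes $u'$ in this list, $-1$ if $u'$ precedes $u$, and $0$ if $u=u'$.

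Two closed curves in the plane have signed intersection number zero. For cycles in a drawn graph, this fact takes the following form. It is the cycle pairing lemma of \cite[Section~2]{hh}, in the spirit of Tutte's work~\cite{tutte}.

\begin{lemma}[\cite{hh}]\label{lem:pairing}
If $\Theta(e,f)=\beta(e)\beta'(f)$ for two real flows $\beta$ and $\beta'$, then
\begin{equation}\label{eq:pairing}
\sum_{(e,f)}I(e,f)\,\Theta(e,f)+\frac12\sum_w\sum_{u,u'}\epsilon_w(u,u')\,\Theta(wu,wu')=0,
\end{equation}
where the first sum is over all ordered pairs of crossing edges.
\end{lemma}

By linearity, \eqref{eq:pairing} holds for every function $\Theta$ of two arcs, with values in a real vector space, that is a flow in each argument.

\subsection{A definite quadratic form}

\begin{lemma}\label{lem:definite}
Let $s_1,\dots,s_k$ be distinct real numbers, and let $q_1,\dots,q_k$ be real polynomials of degree at most $r$ such that $\sum_is_i^{\nu}q_i=0$ for $0\le\nu\le r$. If
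\[
\sum_{i,j}|s_i-s_j|\,q_i(s_j)\,q_j(s_i)=0,
\]
then $q_1=\dots=q_k=0$.
\end{lemma}

\begin{proof}
The assumption says that $\sum_iA(s_i)q_i=0$ for every polynomial $A$ of degree at most $r$. In particular, the symmetric matrix $C_{ij}=q_i(s_j)q_j(s_i)$ satisfies $\sum_{i,j}C_{ij}=0$. For $z$ in the upper half-plane, let $H(z)=\sum_iq_i(\bar z)/(z-s_i)$. Then
\[
|H(z)|^2=\sum_{i,j}\frac{q_i(\bar z)\,q_j(z)}{(z-s_i)(\bar z-s_j)}
=\sum_{i,j}\frac{q_i(\bar z)\,q_j(s_i)}{(z-s_i)(\bar z-s_j)}
=\sum_{i,j}\frac{C_{ij}}{(z-s_i)(\bar z-s_j)} .
\]
The second equality holds because $(q_j(z)-q_j(s_i))/(z-s_i)$ is a polynomial in $s_i$ of degree less than $r$, so that the difference vanishes after summation over $i$. The third equality follows in the same way by summation over $j$.

Write $z=x+\mathrm{i}y/2$ with $y>0$. By the residue theorem, the integral of $1/((z-s_i)(\bar z-s_j))$ over $x\in\R$ has real part $2\pi y/(y^2+(s_i-s_j)^2)$. Using $\sum_{i,j}C_{ij}=0$, we get
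\[
y\int_{-\infty}^{\infty}|H(z)|^2\,dx=-2\pi\sum_{i,j}C_{ij}\frac{(s_i-s_j)^2}{y^2+(s_i-s_j)^2}.
\]
The integral of the right-hand side over $y>0$ is $-\pi^2\sum_{i,j}C_{ij}|s_i-s_j|=0$. Hence $H$ vanishes on the upper half-plane. The polynomial $\sum_iq_i(\zeta)\prod_{j\ne i}(z-s_j)$ in $z$ and $\zeta$ thus vanishes at $\zeta=\bar z$ for an open set of complex numbers $z$, and so it is the zero polynomial. Setting $z=s_i$ gives $q_i=0$.
\end{proof}

\subsection{Balanced families of polynomials}

Assign an indeterminate $t_v$ to each vertex $v$, and let $K$ be the field of real rational functions in these indeterminates. Let $r\ge0$.

\begin{definition}
An \emph{$r$-balanced family} assigns to each arc $vu$ a symmetric polynomial $F_{vu}\in K[x,y]$, of degree at most $r$ in each variable, such that $F_{uv}=-F_{vu}$ and
\begin{equation}\label{eq:balance}
\sum_ut_u^{\,i}\,F_{vu}=0\qquad\text{for every vertex $v$ and }0\le i\le r+2 .
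\end{equation}
For an edge $f$ with endpoints $p$ and $q$, we write $F_e(f)=F_e(t_p,t_q)$.
\end{definition}

The $r$-balanced families form a vector space $\mathcal S_r$ over $K$. The symmetric polynomials of degree at most $r$ in each variable form a space of dimension $N_{r+1}$. Counting unknowns and equations, we find
\begin{equation}\label{eq:dim}
\dim\mathcal S_r\ge N_{r+1}\bigl(m-(r+3)n\bigr).
\end{equation}
We use \eqref{eq:balance} in the following form: if $A$ is a symmetric polynomial of degree at most $r+2$ in each variable, then $vu\mapsto A(t_v,t_u)\,F_{vu}$ is a flow.

\begin{lemma}\label{lem:injective}
Let $F\in\mathcal S_r$. If $F_e(f)=0$ for every ordered pair $(e,f)$ of crossing edges, then $F=0$.
\end{lemma}

\begin{proof}
After clearing denominators, all coefficients of $F$ are polynomials in the $t_v$. We first show that
\begin{equation}\label{eq:vanish}
F_{wu}(t_w,y)=0\qquad\text{for every arc }wu .
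\end{equation}
Fix $w$ and a new indeterminate $\eta$. Put $t'_w=t_w-\eta$, and $t'_v=t_v$ for $v\ne w$. Let $F'$ be obtained from $F$ by replacing $t$ with $t'$ in all coefficients. Then $F'$ satisfies \eqref{eq:balance} with $t'$ in place of $t$. For arcs $e=uv$ and $f=pq$, define
\[
\Theta(e,f)=F_e(t'_p,t'_q)\,F'_f(t_u,t_v)\,(t_u-t'_p)(t_u-t'_q)(t_v-t'_p)(t_v-t'_q).
\]
This is a flow in each argument, so \eqref{eq:pairing} applies. We extract the coefficient of $\eta$. If $e$ and $f$ cross, then the first two factors both vanish at $\eta=0$, so $\Theta(e,f)$ is divisible by $\eta^2$. If $e$ and $f$ start at a common vertex $v\ne w$, then $\Theta(e,f)$ has the factor $t_v-t'_v=0$. Only pairs of arcs that start at $w$ remain, and they have the factor $t_w-t'_w=\eta$. With $q_u(y)=(t_u-t_w)F_{wu}(t_w,y)$, we obtain
\begin{equation}\label{eq:local}
\sum_{u,u'}\epsilon_w(u,u')\,(t_{u'}-t_u)\,q_u(t_{u'})\,q_{u'}(t_u)=0 .
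\end{equation}
Moreover, \eqref{eq:balance} gives $\sum_ut_u^{\nu}q_u=0$ for $0\le\nu\le r$.

These are polynomial identities in $t$. Substitute real numbers for the $t_v$ that increase strictly along the list of neighbors of $w$. Then $\epsilon_w(u,u')(t_{u'}-t_u)=|t_u-t_{u'}|$, and by \eqref{eq:local} and Lemma~\ref{lem:definite} all $q_u$ become zero. Such substitutions form a non-empty open set, so the $q_u$ vanish identically. This proves \eqref{eq:vanish}.

We finish by induction on $r$. By \eqref{eq:vanish} and symmetry,
\[
F_{vu}=(x-t_v)(y-t_v)(x-t_u)(y-t_u)\,\tilde F_{vu}
\]
for some polynomials $\tilde F_{vu}$. If $r\le1$, this forces $F=0$. Otherwise the $\tilde F_{vu}$ are symmetric, have degree at most $r-2$ in each variable, and change sign when the arc is reversed. They also vanish at all crossing pairs, since crossing edges have no common endpoint. It remains to show that $\tilde F$ satisfies \eqref{eq:balance} with $r-2$ in place of $r$.

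Fix $v$, and put $\mu_i=\sum_ut_u^{\,i}\tilde F_{vu}$ and $\delta_i=\mu_{i+1}-y\mu_i$. After we cancel the factor $(x-t_v)(y-t_v)$, condition \eqref{eq:balance} for $F$ says that $\delta_{i+1}=x\delta_i$ for $0\le i\le r+2$. Thus $\delta_{r+3}=x^{r+3}\delta_0$. As $\delta_{r+3}$ has degree at most $r-2$ in $x$, we get $\delta_0=\dots=\delta_{r+3}=0$. This means that $\mu_i=y^i\mu_0$ for $0\le i\le r+3$, and the same degree argument in $y$ gives $\mu_0=\dots=\mu_{r+3}=0$. Hence $\tilde F\in\mathcal S_{r-2}$, and $\tilde F=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
The case $j=0$ is trivial, so let $r=j-1\ge0$. Let $W$ be the space of $K$-valued functions on the ordered pairs of crossing edges; its dimension is $2\,\CR(G)$. By Lemma~\ref{lem:injective}, the linear map that sends $F$ to the function $(e,f)\mapsto F_e(f)$ embeds $\mathcal S_r$ in $W$.

For edges $e=uv$ and $f=pq$, let $\rho(e,f)=(t_u-t_p)(t_u-t_q)(t_v-t_p)(t_v-t_q)$. This product vanishes exactly when $e$ and $f$ have a common endpoint. Therefore the bilinear form
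\[
\langle\xi,\xi^*\rangle=\sum_{(e,f)}I(e,f)\,\rho(e,f)\,\xi(e,f)\,\xi^*(f,e)
\]
on $W$ is non-degenerate. For $F,F^*\in\mathcal S_r$, the function $\Theta(e,f)=F_e(f)F^*_f(e)\rho(e,f)$ is a flow in each argument, and all terms of the second sum in \eqref{eq:pairing} vanish. So the form is identically zero on the image of $\mathcal S_r$. A subspace that is contained in its orthogonal complement has at most half the dimension of the whole space. Thus $\dim\mathcal S_r\le\CR(G)$, and \eqref{eq:dim} completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Table of results}

Table~\ref{tab:results} compares the exponential growth rates obtained here with the published ones.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.15}
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & lower bound & earlier upper bound & new upper bound\\
\hline\hline
perfect matchings & $3.093$ \cite{ar} & $10.05$ \cite{sw} & $6.59$\\ \hline
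all matchings & $4$ \cite{sw} & $10.43$ \cite{sw} & $7.59$\\ \hline
perfect matchings, random points & & $9.24$ \cite{sw} & $5.32$\\ \hline
spanning trees & $12.52$ \cite{hm} & $88.77$ \cite{mstw} & $62.5$\\ \hline
forests & $13.61$ \cite{hm} & $145.95$ \cite{gss} & $62.5$\\ \hline
\end{tabular}
\end{center}
\caption{Bases of the exponential bounds on the maximum numbers of several kinds of plane graphs.}
\label{tab:results}
\end{table}

\subsection{Summary and Outlook}

The growth rate of the maximum number of perfect matchings lies between $3.093$ and $6.59$. Its exact value remains unknown.

Geometry enters our proofs only through Lemma~\ref{lem:pairing} and the fact that crossing edges have no common endpoint. Both are available in every simple drawing of $K_n$, where the edges are curves and any two of them meet at most once. Theorems~\ref{thm:main} and~\ref{thm:sparse} therefore hold for all such drawings, and straightness is a resource that we have not used.

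Some loss occurs in Lemma~\ref{lem:step}, where every deleted edge is allowed to have the maximum load. More is lost in Lemma~\ref{lem:base}, since the extremal graphs for the Kahn--Lov\'asz theorem are unions of complete bipartite graphs, and at the relevant degrees these cannot be drawn without many crossings. It would be interesting to bring the worst-case bound close to the value $3\sqrt\pi$ of Theorem~\ref{thm:random}. Finally, the method is effective only for sparse structures. For $\lambda=1$, Theorem~\ref{thm:sparse} is weaker than the known bound on the number of all plane graphs~\cite{gss}, and it gives nothing new for triangulations.

\end{document}
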